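\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\sm}{\setminus}
\newcommand{\fil}{\mathbf{fill}}
\newcommand{\mfi}{\mathbf{mfi}}
\newcommand{\Solve}{\mathsf{Solve}}

\title{A Simple Subexponential Algorithm for Minimum Fill-in}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Minimum Fill-in} one asks whether $k$ new edges suffice to make a given graph chordal. Fomin and Villanger [SODA 2012] proved that for a graph with $n$ vertices and $m$ edges this can be decided in time $\cO(2^{\cO(\sqrt{k}\log k)}+k^2nm)$. We give a short proof of their theorem. Like the original, it starts from the known polynomial kernel. After that it uses only textbook facts about chordal graphs. A greedy vertex ordering takes the place of the branching rule and the case analysis of potential maximal cliques, and a recursion that halves $k$ takes the place of dynamic programming. The resulting algorithm is deterministic and runs in polynomial space.
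\end{abstract}

\section{Introduction}

A graph with no induced cycle on four or more vertices is called \emph{chordal}. We study the following problem.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\noindent\textsc{Minimum Fill-in}\\
{\sl Input:} A graph $G$ with $n$ vertices and $m$ edges, and an integer $k\ge 0$.\\
{\sl Question:} Can $G$ be made chordal by adding at most $k$ edges?
\end{minipage}}
\end{center}

The problem comes from sparse Gaussian elimination, where the added edges correspond to zero entries that become nonzero; see the survey \cite{Heggernes06}. Yannakakis \cite{Yannakakis81} showed that it is NP-complete. Algorithms with running time $2^{\cO(k)}n^{\cO(1)}$ were found by Kaplan, Shamir, and Tarjan \cite{KST99} and by Cai \cite{Cai96}. Bodlaender, Heggernes, and Villanger \cite{BHV11} reached time $\cO(2.36^k+k^2nm)$, and time $\cO(3.08^k+k^2nm)$ in polynomial space. Fomin and Villanger \cite{FV13} then obtained the subexponential bound $\cO(2^{\cO(\sqrt{k}\log k)}+k^2nm)$. Theirs is the only proof of this bound that we know of.

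That proof is built around \emph{vital potential maximal cliques}: the maximal cliques of minimal triangulations of $G$ that contain at most $k$ non-edges of $G$. After kernelization, a branching rule produces $n^{\cO(\sqrt k)}$ instances that avoid a certain configuration. In such an instance, each vital potential maximal clique is shown to be a clique plus $\cO(\sqrt k)$ vertices, possibly after the neighborhood of one vertex is completed. Potential maximal cliques of this special form are listed in three cases, by means of minimal triangulations of vertex-deleted subgraphs. Finally, the dynamic programming of \cite{BT01,FKTV08} assembles a solution from the list.

In this paper we prove the same bound without the branching rule, the special form, the auxiliary triangulations, or the dynamic programming. We show that the vital potential maximal cliques of every YES instance can be listed directly. We also never store the list, so polynomial space suffices.

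\medskip\noindent\textbf{Overview of the proof.}
The algorithm has four steps.

\begin{description}
\item[Step A.] Reduce the graph to $\cO(k^2)$ vertices by the kernelization of Natanzon, Shamir, and Sharan \cite{NSS00}. This step is the same as in \cite{FV13}.

\item[Step B.] Greedily order the vertices so that the later neighbors of each vertex span at most $k$ non-edges. Write $N^+[v]$ for the set formed by $v$ and its later neighbors.

\item[Step C.] Try every set $Q$ that differs from some $N^+[v]$ in at most $2\sqrt{2k}$ vertices, and every $y\in Q$. Output the set of vertices of $Q$ that can be reached from $y$ by a path with no internal vertex in $Q$. Every vital potential maximal clique appears among these $n^{\cO(\sqrt k)}$ sets.

\item[Step D.] For each of these sets, complete it into a clique, split the graph along it, and apply Steps B--D to each piece with parameter $\lfloor k/2\rfloor$. Since $\sqrt{k}+\sqrt{k/2}+\sqrt{k/4}+\cdots=\cO(\sqrt k)$, the whole recursion takes time $n^{\cO(\sqrt k)}$.
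\end{description}

Several ingredients are borrowed. Step~B relaxes the perfect elimination orderings of Fulkerson and Gross \cite{FG65}; see \cite{ACTV15} for other relaxations. The count in Lemma~\ref{lem:count} is a variant of the fact that a graph with $k$ edges is $\cO(\sqrt k)$-degenerate, and related counts appear in \cite{FG21,FV13}. Lemma~\ref{lem:pmc} is the easy direction of Bouchitt\'e and Todinca's characterization of potential maximal cliques \cite{BT01}, and we include its proof. The idea of recovering a potential maximal clique from a vertex with no neighbor in one troublesome component is taken from Fomin and Villanger \cite{FV12,FV13}. Step~D is divide and conquer in the manner of Lipton and Tarjan \cite{LT80}, applied to balanced cliques of chordal graphs \cite{GRE84}. Such cliques, balanced with respect to the number of vertices, are used in polynomial space algorithms for treewidth \cite{BFKKT12,FV12}. What we add is the comparison of a vital potential maximal clique with a set $N^+[v]$ (Lemma~\ref{lem:list}), and the observation that balancing the fill edges makes a table unnecessary.

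\medskip
Section~\ref{sec:prelim} fixes notation and states the results we rely on. Sections~\ref{sec:order}, \ref{sec:list}, and~\ref{sec:halve} carry out Steps B, C, and D, and Section~\ref{sec:main} deduces the theorem. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected. Let $G=(V,E)$ be a graph and $W\subseteq V$. We write $G[W]$ for the subgraph induced by $W$, and $G\sm W$ for $G[V\sm W]$. Connected components are identified with their vertex sets. The set of vertices outside $W$ with a neighbor in $W$ is $N(W)$, and $N[W]=W\cup N(W)$. For a single vertex we write $N(v)$ and $N[v]$. The number of pairs of distinct nonadjacent vertices in $W$ is $\fil(W)$. Both $N$ and $\fil$ always refer to $G$. Adding all these pairs to $G$ as edges gives the graph $G_W$. The symmetric difference of sets is denoted by $\triangle$.

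\medskip\noindent\textbf{Chordal graphs.}
Induced subgraphs of chordal graphs are chordal, and chordality can be tested in linear time \cite{RTL76}. We need three more classical facts.

\begin{proposition}[\cite{Buneman74,Dirac61,Gavril74}]\label{pr:chordal}\leavevmode
\begin{enumerate}
\item[(i)] Every nonempty chordal graph has a \emph{simplicial} vertex, that is, a vertex whose neighbors form a clique.
\item[(ii)] If $H_1$ and $H_2$ are chordal and $V(H_1)\cap V(H_2)$ is a clique (possibly empty) in both, then $H_1\cup H_2$ is chordal.
\item[(iii)] Every nonempty chordal graph has a \emph{clique tree}: a tree whose nodes are the maximal cliques of the graph, and in which the nodes containing any given vertex form a subtree.
\end{enumerate}
\end{proposition}

\noindent\textbf{Triangulations.}
A \emph{triangulation} of $G$ is a chordal graph $H$ with vertex set $V$ that contains $G$. The edges of $H$ outside $E$ are its \emph{fill edges}, and $\mfi(G)$ is the least possible number of fill edges. A triangulation is \emph{minimum} if it has $\mfi(G)$ fill edges, and \emph{minimal} if none of its proper subgraphs is a triangulation of $G$. Every minimum triangulation is minimal.

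Let $T$ be a clique tree of a triangulation of $G$, let $\Omega$ be a node of $T$, and let $C$ be a component of $G\sm\Omega$. The subtrees of two adjacent vertices share a node, so the nodes that meet $C$ form a subtree of $T$. This subtree avoids the node $\Omega$, and hence lies in one component of $T-\Omega$. We call that component the \emph{branch} of $C$.

\medskip\noindent\textbf{Potential maximal cliques.}
A \emph{potential maximal clique} of a nonempty graph $G$ is a maximal clique of some minimal triangulation of $G$ \cite{BT01}. Following \cite{FV13}, we call a potential maximal clique $\Omega$ \emph{vital} for the instance $(G,k)$ if $\fil(\Omega)\le k$.

\medskip\noindent\textbf{Kernelization.}
The next result is used only in Section~\ref{sec:main}, to turn $n^{\cO(\sqrt k)}$ into $2^{\cO(\sqrt k\log k)}$.

\begin{proposition}[\cite{NSS00}, improving on \cite{KST99}]\label{pr:kernel}
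Given an instance $(G,k)$ of \textsc{Minimum Fill-in} with $k,m\geq 1$, one can compute in time $\cO(k^2nm)$ an instance $(G',k')$ such that $|V(G')|=\cO(k^2)$, $k'\le k$, and $\mfi(G')\le k'$ if and only if $\mfi(G)\le k$.
\end{proposition}

\section{Ordering}\label{sec:order}

Given a linear ordering of $V$, let $N^+[v]$ consist of $v$ and the neighbors of $v$ that come after it. We call the ordering \emph{$k$-perfect} if $\fil(N^+[v])\le k$ for every vertex $v$.

\begin{lemma}\label{lem:order}
In polynomial time one can either find a $k$-perfect ordering of $G$ or correctly report that $\mfi(G)>k$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices not yet placed, initially $V$. While $U\neq\emptyset$, choose any $v\in U$ with $\fil(N[v]\cap U)\le k$ and place it next. If all vertices get placed, the ordering is $k$-perfect.

Suppose that $G$ has a triangulation $H$ with at most $k$ fill edges. For a simplicial vertex $v$ of $H[U]$, the set $N[v]\cap U$ is a clique of $H$, so $v$ is a valid choice. Thus the procedure gets stuck only if $\mfi(G)>k$.
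\end{proof}

Every set with few non-edges is almost contained in one of the sets $N^+[v]$.

\begin{lemma}\label{lem:count}
Fix any ordering of $V$. Every nonempty $W\subseteq V$ with $\fil(W)\le k$ contains a vertex $v$ such that $|W\sm N^+[v]|\le\sqrt{2k}$.
\end{lemma}

\begin{proof}
Let $w_1,w_2,\dots$ be the vertices of $W$ in order, and let $d=\min_i|W\sm N^+[w_i]|$. Note that $d<|W|$. The set $W\sm N^+[w_i]$ consists of $w_1,\dots,w_{i-1}$ and the later non-neighbors of $w_i$ in $W$. So $w_i$ has at least $d-i+1$ later non-neighbors in $W$. Summing over $i=1,\dots,d$ gives $k\ge d(d+1)/2$, and hence $d\le\sqrt{2k}$.
\end{proof}

\section{Listing vital potential maximal cliques}\label{sec:list}

For $y\in Q\subseteq V$, let $Y$ be the component of $G\sm(Q\sm\{y\})$ that contains $y$, and put
\[
R(Q,y)=\{y\}\cup N(Y).
\]
This is the set output in Step~C. We first recall two properties of potential maximal cliques.

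\begin{lemma}[\cite{BT01}]\label{lem:pmc}
Let $\Omega$ be a potential maximal clique of $G$. Then
\begin{enumerate}
\item[(a)] $\Omega\sm N(C)\neq\emptyset$ for every component $C$ of $G\sm\Omega$, and
\item[(b)] $R(\Omega,y)=\Omega$ for every $y\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a minimal triangulation of $G$ in which $\Omega$ is a maximal clique.

(a) In a clique tree of $H$, let $\Omega'$ be the neighbor of $\Omega$ in the branch of $C$. Each vertex of $N(C)$ lies in $\Omega$ and in a node that meets $C$, so it lies in $\Omega'$. Since $\Omega$ is a maximal clique, $\Omega\sm\Omega'\neq\emptyset$.

(b) Let $Y$ be the component of $G\sm(\Omega\sm\{y\})$ containing $y$. Then $N(Y)\subseteq\Omega\sm\{y\}$, so the chordal graphs $H[N[Y]]$ and $H\sm Y$ intersect in the clique $N(Y)$ of $H$. Their union is chordal and contains $G$. By minimality, it equals $H$. Therefore all neighbors of $y$ in $H$ belong to $N[Y]$. These include the vertices of $\Omega\sm\{y\}$, none of which is in $Y$. Hence $N(Y)=\Omega\sm\{y\}$.
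\end{proof}

Fix a $k$-perfect ordering of $G$. A \emph{candidate} is a set $R(Q,y)$, where $y\in Q\subseteq V$ and
\[
|Q\,\triangle\,N^+[v]|\le 2\sqrt{2k}\qquad\text{for some } v\in V.
\]
A candidate is determined by the triple $(v,\,Q\,\triangle\,N^+[v],\,y)$ and can be computed from it in polynomial time. There are at most $n^2(n+1)^{2\sqrt{2k}}$ such triples, and we can run through them in polynomial space. The following lemma is the main step of the proof.

\begin{lemma}\label{lem:list}
Every vital potential maximal clique $\Omega$ is a candidate.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:count}, applied to $\Omega$, gives a vertex $v$ such that the set $K=N^+[v]$ satisfies $|\Omega\sm K|\le\sqrt{2k}$. If $K\subseteq\Omega$, then by Lemma~\ref{lem:pmc}(b) we can take $Q=\Omega$ and any $y\in\Omega$.

Otherwise, let $W=K\sm\Omega$. The ordering is $k$-perfect, so $\fil(W)\le\fil(K)\le k$. Lemma~\ref{lem:count}, now applied to $W$, gives a vertex $u\in W$ such that the set $L=W\cap N^+[u]$ satisfies $|W\sm L|\le\sqrt{2k}$. Put $Q=\Omega\cup L$. Then
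\[
|Q\,\triangle\,K|=|\Omega\sm K|+|W\sm L|\le 2\sqrt{2k}.
\]

The set $L$ avoids $\Omega$ and consists of $u$ and some neighbors of $u$. So it lies in a single component $C$ of $G\sm\Omega$. By Lemma~\ref{lem:pmc}(a), there is a vertex $y\in\Omega\sm N(C)$. The component $Y$ of $G\sm(\Omega\sm\{y\})$ containing $y$ is formed by $y$ and those components of $G\sm\Omega$ in which $y$ has a neighbor. Thus $Y$ is disjoint from $C$, and it remains a component when we also delete $L$. This shows that $R(Q,y)=R(\Omega,y)$, which is $\Omega$ by Lemma~\ref{lem:pmc}(b).
\end{proof}

\section{Halving the parameter}\label{sec:halve}

Any vertex set can be used to split the problem, at the risk of overestimating the optimum. For a suitable vital potential maximal clique nothing is lost, and each piece needs at most half of the budget.

\begin{lemma}\label{lem:split}
Let $G$ be a nonempty graph. For every $\Omega\subseteq V$,
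\begin{equation}\label{eq:split}
\mfi(G)\le\fil(\Omega)+\sum_{C}\mfi(G_\Omega[C\cup\Omega]),
\end{equation}
where $C$ ranges over the components of $G\sm\Omega$. If $\mfi(G)\le k$, then there is a vital potential maximal clique $\Omega$ for which equality holds and $\mfi(G_\Omega[C\cup\Omega])\le\lfloor k/2\rfloor$ for every $C$.
\end{lemma}

\begin{proof}
Start with the complete graph on $\Omega$, and glue to it a minimum triangulation of each $G_\Omega[C\cup\Omega]$ in turn. By Proposition~\ref{pr:chordal}(ii), the result is a triangulation of $G$. Counting its fill edges gives \eqref{eq:split}.

Now suppose that $\mfi(G)\le k$. Let $H$ be a minimum triangulation of $G$, and let $T$ be a clique tree of $H$. Assign each fill edge to one node of $T$ that contains both of its ends. There is a node $\Omega$ such that every component of $T-\Omega$ receives at most half of the fill edges. To find it, start at any node and, as long as possible, step to the neighbor in a component that receives more than half. This walk never returns along the tree edge it has just used, so it stops. Since $H$ is minimal and has at most $k$ fill edges, $\Omega$ is a vital potential maximal clique.

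For a component $C$ of $G\sm\Omega$, let $F_C$ be the set of fill edges with one end in $C$ and the other in $C\cup\Omega$. All of them are assigned to nodes in the branch of $C$, so $|F_C|\le\lfloor k/2\rfloor$. The graph $H[C\cup\Omega]$ is a triangulation of $G_\Omega[C\cup\Omega]$ whose set of fill edges is $F_C$, so $\mfi(G_\Omega[C\cup\Omega])\le|F_C|$. Finally, the sets $F_C$ are pairwise disjoint and contain none of the $\fil(\Omega)$ fill edges inside $\Omega$. Hence the right side of \eqref{eq:split} is at most $\fil(\Omega)+\sum_C|F_C|\le\mfi(G)$.
\end{proof}

This leads to the following procedure.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\noindent $\Solve(G,k)$
\begin{enumerate}
\item If $G$ is chordal, return $0$. Otherwise, if $k=0$, return $\infty$.
\item Compute a $k$-perfect ordering of $G$ by Lemma~\ref{lem:order}. If this fails, return $\infty$.
\item Return the minimum, over all candidates $\Omega$, of
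\[
\fil(\Omega)+\sum_{C\text{ a component of }G\sm\Omega}\Solve\bigl(G_\Omega[C\cup\Omega],\lfloor k/2\rfloor\bigr).
\]
\end{enumerate}
\end{minipage}}
\end{center}

Because \eqref{eq:split} holds for all sets, the procedure does not have to test whether a candidate is a potential maximal clique.

\begin{lemma}\label{lem:solve}
We have $\Solve(G,k)\ge\mfi(G)$, with equality if $\mfi(G)\le k$. For $n\ge2$ and $k\ge1$, the procedure runs in time $n^{\cO(\sqrt k)}$ and in polynomial space.
\end{lemma}

\begin{proof}
We prove the first statement by induction on $k$. Lines 1 and 2 return $0$ only if $\mfi(G)=0$, and $\infty$ only if $\mfi(G)>k$. In particular, the statement holds for $k=0$. Suppose that line~3 is reached. By induction and \eqref{eq:split}, every candidate gives a value of at least $\mfi(G)$. If $\mfi(G)\le k$, take the vital potential maximal clique $\Omega$ from Lemma~\ref{lem:split}. It is a candidate by Lemma~\ref{lem:list}. By induction, all recursive calls made for $\Omega$ return exact values, so $\Omega$ gives the value $\mfi(G)$.

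No graph in the recursion has more than $n$ vertices. Let $t(k)$ be the worst running time on such graphs with parameter $k$. Each triple defining a candidate costs polynomial time and at most $n$ recursive calls. So there is an absolute constant $c$ such that $t(0)\le n^c$ and $t(k)\le n^{c\sqrt k}\,t(\lfloor k/2\rfloor)$ for $k\ge1$. As $\sum_{i\ge0}\sqrt{k/2^i}<4\sqrt k$, we obtain $t(k)\le n^{4c\sqrt k+c}$.

The recursion has depth $\cO(1+\log k)$. An active call keeps its graph, its ordering, the current triple and component, a partial sum, and the best value so far. This takes polynomial space.
\end{proof}

\section{Putting the steps together}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that solves \textsc{Minimum Fill-in} in time $\cO(2^{\cO(\sqrt k\log k)}+k^2nm)$ and in polynomial space.
\end{theorem}

\begin{proof}
As usual, the bound is meant for $k,m\ge1$; the other instances only require a chordality test. By Proposition~\ref{pr:kernel}, we compute in time $\cO(k^2nm)$ an equivalent instance $(G',k')$ with $\cO(k^2)$ vertices and $k'\le k$. We answer YES exactly when $\Solve(G',k')\le k'$. By Lemma~\ref{lem:solve}, this answer is correct, and it is found in polynomial space and in time $(\cO(k^2))^{\cO(\sqrt k)}=\cO(2^{\cO(\sqrt k\log k)})$.
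\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

We have derived the theorem of Fomin and Villanger from a greedy ordering, one counting lemma applied twice, and a balanced recursion. The main remaining question is whether \textsc{Minimum Fill-in} can be solved in time $2^{\cO(\sqrt k)}n^{\cO(1)}$. Our recursion needs only one set with the properties in Lemma~\ref{lem:split}, so a faster algorithm would not have to list all vital potential maximal cliques.

In the other direction, Cao and Sandeep \cite{CS20} excluded time $2^{\cO(k^{1/2-\delta})}n^{\cO(1)}$ for every $\delta>0$ under the Exponential Time Hypothesis. Recent preprints report that this hypothesis is false; see \cite{KPSXZ26} for an account. It would be useful to have a comparable lower bound under a different assumption.

Finally, subexponential algorithms are known for completion to several subclasses of chordal graphs, such as interval graphs \cite{BFPP18}. Can $k$-perfect orderings shorten these proofs as well?

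\end{document}
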